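\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\tv}{\tilde v}
\newcommand{\tu}{\tilde u}
\newcommand{\tp}{\tilde\phi}

\begin{document}

\title[Short proofs for ion-acoustic shocks]{Short proofs for ion-acoustic shocks in a collisional plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three theorems of Duan, Liu and Zhang on weak shock profiles of the Navier-Stokes-Poisson system for ions: existence and uniqueness, approximation by KdV-Burgers profiles, and asymptotic stability. The first two follow from one contraction for a scalar equation near the Burgers front. The third follows from three energy identities, once the electric force is replaced by a Fourier multiplier with constant coefficients.
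\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The structure of a shock in a collisional plasma is set by two competing effects, the viscosity of the ions and the dispersion caused by charge separation. Duan, Liu and Zhang \cite{DLZ} showed that weak shocks have smooth monotone profiles, that these are close to KdV-Burgers profiles when viscosity dominates, and that they are asymptotically stable. The purpose of this paper is to prove all three results by simpler arguments. No result of \cite{DLZ} is used.

\subsection{Equations of motion}
The ion density $n>0$, the ion velocity $u$ and the potential $\phi$ obey
\begin{equation}\label{NSP}
\left\{\begin{aligned}
&\pa_tn+\pa_x(nu)=0,\\
&\pa_t(nu)+\pa_x(nu^2+Tn)=\mu\pa_{xx}u-n\pa_x\phi,\\
&-\lambda^2\pa_{xx}\phi=n-e^\phi,
\end{aligned}\right.
\end{equation}
with temperature $T\ge0$, viscosity $\mu>0$ and Debye length $\lambda>0$. Throughout,
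$$c=\sqrt{T+1}$$
denotes the ion-acoustic speed.

\subsection{Existence of shock profile}
A shock profile is a smooth solution $[\bar n,\bar u,\bar\phi](\xi)$, $\xi=x-st$, of \eqref{NSP} which tends to $[n_\pm,u_\pm,\phi_\pm]$ as $\xi\to\pm\infty$, where $\phi_\pm=\log n_\pm$. As in \cite{DLZ} we consider 2-shocks. For these the Rankine-Hugoniot and compressibility conditions are
\begin{equation}\label{RH}
0<n_+<n_-,\qquad s=u_-+c\sqrt{n_+/n_-},\qquad n_+(s-u_+)=n_-(s-u_-).
\end{equation}

\begin{theorem}\label{thm1}
Fix $T\ge0$, $\mu,\lambda,n_->0$ and $u_-$. If \eqref{RH} holds and $n_--n_+$ is small enough, then there is a shock profile, and it is unique up to a shift. It satisfies
\begin{equation}\label{mono}
\bar n_\xi=\frac{\bar n^2\bar u_\xi}{n_-(s-u_-)},\qquad C\bar n_\xi\le\bar\phi_\xi\le C^{-1}\bar n_\xi<0,
\end{equation}
and, after a shift, for $\pm\xi\ge0$ and all $k\ge0$,
\begin{equation}\label{decay}
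\big|\pa_\xi^k[\bar n-n_\pm,\bar u-u_\pm,\bar\phi-\phi_\pm]\big|\le C_k|n_+-n_-|^{k+1}e^{-\gamma|n_+-n_-||\xi|}.
\end{equation}
The positive constants $C$, $C_k$, $\gamma$ do not depend on $n_+$.
\end{theorem}

The study of viscous profiles goes back to Gilbarg \cite{Gil}. The proof of Theorem \ref{thm1} in \cite{DLZ} follows the center manifold method of Majda and Pego \cite{MP}, as do the recent extensions to heat-conducting ions by Duan and Li \cite{DL} and by Li and Yuan \cite{LY}. That method gives uniqueness among profiles which stay near the end states. We prove uniqueness among all profiles.

\subsection{KdV-Burgers approximation}
Take $[n_-,u_-,\phi_-]=[1,0,0]$ and
$$
s=c-\vep,\qquad \mu=\vep\bar\mu,\qquad\lambda=\vep^{1/2}\bar\lambda,\qquad \delta=\bar\lambda^2/\bar\mu^2,\qquad z=\xi/\bar\mu .
$$
With $'=\dd/\dd z$, the profile solves
\begin{equation}\label{ODE}
\left\{\begin{aligned}
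&-sn'+(nu)'=0,\\
&-s(nu)'+(nu^2+Tn)'=\vep u''-n\phi',\\
&-\vep\delta\phi''=n-e^\phi,\\
&[n,u,\phi](-\infty)=[1,0,0],\qquad [n,u,\phi](+\infty)=[n_+,u_+,\phi_+],
\end{aligned}\right.
\end{equation}
where $n_+=s^2/c^2$, $u_+=s(1-1/n_+)$ and $\phi_+=\log n_+$. The numbers
$$
\ell_n=\frac{n_+-1}{\vep},\qquad \ell_u=\frac{u_+}{c\vep},\qquad\ell_\phi=\frac{\phi_+}{\vep}
$$
are smooth in $\vep$ and equal $\ell_0:=-2/c$ at $\vep=0$.

Fix $f_*\in(\ell_0,0)$. For $\ell$ near $\ell_0$, let $f_\ell$ solve the once integrated KdV-Burgers profile equation
\begin{equation}\label{KdVB}
\delta f''-cf'+c^2f(f-\ell)=0,\qquad f(-\infty)=0,\quad f(+\infty)=\ell .
\end{equation}
Bona and Schonbek \cite{BS} proved that \eqref{KdVB} has exactly one solution up to a shift. For small $\delta$ it is strictly monotone, as will be seen again below, and we fix the shift by $f_\ell(0)=f_*$. The first-order approximation of \cite{DLZ}, and its modification with the exact far fields, are
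$$
[n_1,u_1,\phi_1]=[f_{\ell_0},cf_{\ell_0},f_{\ell_0}],\qquad
[n_{1,\vep},u_{1,\vep},\phi_{1,\vep}]=[f_{\ell_n},cf_{\ell_u},f_{\ell_\phi}].
$$
Put $[n_2,u_2,\phi_2]=\vep^{-1}[n_{1,\vep}-n_1,u_{1,\vep}-u_1,\phi_{1,\vep}-\phi_1]$.

\begin{theorem}\label{thm2}
Let $T\ge0$ and $0<\alpha<2$. There are $\vep_0,\delta_0>0$ such that, for $0<\vep\le\vep_0$ and $0<\delta\le\delta_0$, problem \eqref{ODE} has exactly one solution with $n(0)=1+\vep f_*$. It has the form
$$
[n,u,\phi]=[1,0,0]+\vep[n_1,u_1,\phi_1]+\vep^2[n_2+n_R,u_2+u_R,\phi_2+\phi_R],
$$
where $n_R(0)=0$ and, for all $k\ge0$,
\begin{equation}\label{rem}
\big|\pa_z^k[n_2,u_2,\phi_2]\big|\le C_k,\qquad \big|\pa_z^k[n_R,u_R,\phi_R]\big|\le C_ke^{-\alpha|z|}.
\end{equation}
The constants $C_k$ do not depend on $\vep$ or $\delta$.
\end{theorem}

\begin{remark}
In \cite{DLZ} the remainder is measured in Sobolev norms with the weight $\exp(\alpha\sqrt{1+z^2})$. All those bounds follow from \eqref{rem} with a slightly larger $\alpha$. The thresholds $\vep_0,\delta_0$ do not depend on $k$.
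\end{remark}

\subsection{Dynamical stability of shock profile}
In Lagrangian coordinates, with $v=1/n$, system \eqref{NSP} becomes
\begin{equation}\label{Lag}
v_t=u_x,\qquad u_t+\Big(\frac Tv\Big)_x=\mu\Big(\frac{u_x}v\Big)_x-\frac{\phi_x}v,\qquad
-\lambda^2\Big(\frac{\phi_x}v\Big)_x=1-ve^\phi .
\end{equation}
The substitution $\dd y=\bar n\,\dd\xi$ turns the profile of Theorem \ref{thm1} into a travelling wave $[\bar v,\bar u,\bar\phi](y)$ of \eqref{Lag}. Here $y=x-st$, and $s=c/\sqrt{v_-v_+}$ now denotes the Lagrangian speed. Since $\bar n$ is bounded above and below, \eqref{decay} carries over. We need only the following consequences of \eqref{mono} and \eqref{decay}:
\begin{equation}\label{prof}
s\bar v_x=-\bar u_x>0,\qquad|\bar\phi_x|\le C\bar v_x,\qquad
\|[\bar v-v_-,\bar\phi-\phi_-]\|_{W^{k,\infty}}\le C_k(v_+-v_-).
\end{equation}
Write
$$
[\tv,\tu,\tp]=[v-\bar v,u-\bar u,\phi-\bar\phi],\qquad[\Phi,\Psi]=\int_{-\infty}^x[\tv,\tu]\,\dd x',
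$$
and let $\|\cdot\|_k$ be the norm of $H^k(\R)$. Define
$$
\CE=\|[\Phi,\Psi,\tp]\|_2^2,\qquad
\CD=\|(s\bar v\bar v_x)^{1/2}\Psi\|_0^2+\|[\Phi_x,\tp_t]\|_1^2+\|[\Psi_x,\tp]\|_2^2 .
$$
Taking $\tp_t$ at fixed $y$ instead of fixed $x$ adds $s\tp_x$ and gives an equivalent $\CD$.

\begin{theorem}\label{thm3}
Let $T>0$. Suppose that $[\tv,\tu](0)\in L^1\cap H^1$ has zero integral, and put
$$E_0=\|[\tv,\tu](0)\|_1^2+\|[\Phi,\Psi](0)\|_0^2 .$$
If $v_+-v_->0$ and $E_0$ are below positive constants depending only on $T,\mu,\lambda,v_-$, then \eqref{Lag} has a unique global solution with $v>0$,
$$
[\tv,\tu]\in C([0,\infty);H^1),\qquad \tu\in L^2_{\rm loc}([0,\infty);H^2),\qquad\tp\in C([0,\infty);H^2).
$$
It satisfies
\begin{equation}\label{stab}
\CE(t)+\int_0^t\CD(\tau)\,\dd\tau\le CE_0\quad(t\ge0),\qquad \lim_{t\to\infty}\|[\tv,\tu,\tp](t)\|_{L^\infty}=0 .
\end{equation}
\end{theorem}

The anti-derivative method is due to Matsumura and Nishihara \cite{MN} and Goodman \cite{G}. The proof of Theorem \ref{thm3} in \cite{DLZ} keeps $\tp$ as an unknown. It builds an energy containing $\tp$, $\tp_x$ and $\tp_x\Phi$, and it needs dissipation estimates for $\tp$ and $\tp_t$ in order to close. Shim \cite{Sh} uses a linearized form of that energy to prove spectral stability. Periodic perturbations are treated in \cite{LMY}. Kang, Kwon and Shim \cite{KKS} use the method of $a$-contraction to remove the zero-mass condition, and obtain convergence up to a time-dependent shift. We do not consider nonzero mass, nor stability for $T=0$.

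\subsection{Idea of the proofs}
For Theorems \ref{thm1} and \ref{thm2} we eliminate $n$ rather than $\phi$. The normalized potential $\theta=\phi/\phi_+$ solves
$$
(1-a\pa_z)(1+b\pa_z)\theta'=2\theta(1-\theta)+O(\vep),
$$
with small $a,b\ge0$. The inverse of the operator on the left is an average against a probability measure concentrated near the origin. The singular perturbation therefore becomes a regular perturbation of the logistic equation. One contraction gives the plasma profile in both theorems, and the KdV-Burgers profiles as well. It replaces the center manifold reduction and also the weighted energy estimates and continuation argument for the remainder system in \cite{DLZ}.

For Theorem \ref{thm3} we eliminate $\phi$. To leading order the total pressure is then given by the multiplier
$$M=T+(1-\lambda^2v_-^{-1}\pa_x^2)^{-1}.$$
It is symmetric, commutes with derivatives, and lies between $T$ and $T+1$. Testing the mass equation with $M\Phi$ instead of $\Phi$ cancels the leading electric term exactly. The potential does not appear in the energy, and the bounds on $\tp$ and $\tp_t$ are read off at the end.

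Several ingredients are borrowed. The conservative form of the electric force, the modified KdV-Burgers profiles and the inversion of $\pa_z-A$ in weighted spaces are from \cite{DLZ}. Inverting a multiplier and contracting around a long-wave limit is in the spirit of Friesecke and Pego \cite{FP}. Ratio bounds like \eqref{harn} are familiar for nonlocal fronts, cf.~\cite{CG}. Elimination of the potential is standard in ion dynamics \cite{GP}, and the symbol of $M$ appears in the dispersion relation in \cite{Sh}. The weight $\bar v^2$ is that of \cite{MN,DLZ}, and the cross term in Section \ref{sec4} is a compensating function in the sense of Kawashima \cite{K}.

\subsection{Organization and notations}
Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4}. The Appendix shows that every profile has small amplitude; this is needed only for uniqueness. Constants $C,C_k$ never depend on $\vep$ or $\delta$. The inner product of $H^k$ is $(\cdot,\cdot)_k$.

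\section{Existence of shock profiles}\label{sec2}

In Sections \ref{sec2} and \ref{sec3} we put $\eta=\vep+\delta$ and fix $\alpha\in[1,2)$, which is no loss of generality.

\subsection{Reduction to a scalar equation}
Consider a solution of \eqref{ODE}. The first equation gives $u=s(1-1/n)$. The third gives $\phi''\to0$, hence $\phi'\to0$, at $\pm\infty$. It also gives $n\phi'=(e^\phi-\frac12\vep\delta\phi'^2)'$, so the second equation integrates to
\begin{equation}\label{mom}
\vep u'=-su+Tn+e^\phi-\tfrac12\vep\delta\phi'^2-c^2 .
\end{equation}
The constant is determined because $u'$ has a limit at $-\infty$, which must be zero. Substituting $u=s(1-1/n)$ and $e^\phi=n+\vep\delta\phi''$, we get
\begin{equation}\label{neq}
\vep sn'=c^2n(n-1)(n-n_+)+\vep\delta n^2\big(\phi''-\tfrac12\phi'^2\big).
\end{equation}
Now write $\phi=\vep\ell_\phi\theta$, $p=\theta'$ and $r=\delta\theta''$. The Poisson equation says that
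\begin{equation}\label{nN}
n=1+\vep N,\qquad N=\vep^{-1}(e^{\vep\ell_\phi\theta}-1)-\vep\ell_\phi r .
\end{equation}
Since $n'=\vep\ell_\phi(e^\phi\theta'-\vep\delta\theta''')$, equation \eqref{neq} becomes $\theta'-\frac\delta c\theta''-\vep\delta\theta'''=F$, where
\begin{equation}\label{F}
F=\frac{c^2nN(N-\ell_n)}{s\ell_\phi}+(1-e^{\vep\ell_\phi\theta})p+\Big(\frac{n^2}s-\frac1c\Big)r-\frac{\vep\delta\ell_\phi n^2p^2}{2s}.
\end{equation}
The function $F$ is smooth in $(\vep,\delta,\theta,p,r)$ up to $\vep=0$, where it equals $2\theta(1-\theta)$. It vanishes at $(\theta,p,r)=(0,0,0)$ and $(1,0,0)$. So we are led to
\begin{equation}\label{E}
Q\theta'=2\theta(1-\theta)+\vep g(\theta,\theta',\delta\theta''),\qquad\theta(-\infty)=0,\quad\theta(+\infty)=1 .
\end{equation}
We treat two cases together:
\begin{itemize}
\item[(i)] $Q=1-\frac\delta c\pa_z-\vep\delta\pa_z^2$ and $\vep g=F-2\theta(1-\theta)$;
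\item[(ii)] $Q=Q_0:=1-\frac\delta c\pa_z$ and $\vep g=-(c\ell+2)\theta(1-\theta)$, with $\ell\in\{\ell_0,\ell_n,\ell_u,\ell_\phi\}$.
\end{itemize}
Case (ii) is \eqref{KdVB} with $f=\ell\theta$. In both cases $g$ and its derivatives are bounded on bounded sets, uniformly for small $\eta$, and on such sets
\begin{equation}\label{g}
|g(\theta,p,r)|\le C\big(|\theta(1-\theta)|+|p|+|r|\big).
\end{equation}

\subsection{Linear problem}
Factor $Q=(1-a\pa_z)(1+b\pa_z)$ with $a,b\ge0$. Here $a-b=\delta/c$, and $ab$ is $\vep\delta$ or $0$. Thus $\delta\le ca$ and $a+b\le2\eta$. For bounded continuous $f$, the only bounded solution of $Qp=f$ is
$$
p(z)=Jf(z):=\int_0^\infty\!\!\int_0^\infty e^{-t-\tau}f(z+at-b\tau)\,\dd t\,\dd\tau .
$$
Let $m>0$ be a weight with $m(z+t)\le e^{\beta|t|}m(z)$, where $\beta\eta\le\frac14$, and set $|f|_m=\sup|f|/m$. Then
\begin{equation}\label{J}
|Jf|_m+\delta|(Jf)'|_m\le C|f|_m,\qquad|Jf-f|_m\le C\eta|f'|_m,
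\end{equation}
with $C$ depending only on $T$. Indeed, $m(z+at-b\tau)\le e^{(t+\tau)/2}m(z)$. This bounds $Jf$ and, by the mean value theorem, $Jf-f$. For the derivative, use $\delta\le ca$ and
$$a(Jf)'(z)=Jf(z)-\int_0^\infty e^{-\tau}f(z-b\tau)\,\dd\tau.$$

For $m=e^{-\alpha|z|}$ we write $|f|_*$ instead of $|f|_m$. Let $X$ be the space of $C^2$ functions with finite norm
$$\|w\|_X=|w|_*+|w'|_*+\delta|w''|_* .$$

\begin{lemma}\label{lin}
Let $A\in C^1$ satisfy $|A+2\operatorname{sgn}z|\le Le^{-|z|}$ and $|A'|\le L$, and let $\eta$ be small depending on $L$ and $\alpha$. For continuous $f$ with $|f|_*<\infty$, the equation $Qw'-Aw=f$ has a unique solution in $X$ with prescribed $w(0)$, and
$$\|w\|_X\le C(|w(0)|+|f|_*).$$
\end{lemma}

\begin{proof}
The solution of $w'-Aw=h$ is
$$
w(z)=e^{\int_0^zA}w(0)+\int_0^ze^{\int_y^zA}h(y)\,\dd y .
$$
For $y$ between $0$ and $z$ we have $e^{\int_y^zA}\le Ce^{-2|z-y|}$. Since $\alpha<2$, it follows that $|w|_*+|w'|_*\le C(|w(0)|+|h|_*)$. Our equation is equivalent to $w'=J(Aw+f)$, that is, to
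$$w'-Aw=(J-1)(Aw)+Jf .$$
By \eqref{J}, $|(J-1)(Aw)|_*\le C\eta(|w|_*+|w'|_*)$. A Neumann series therefore gives a unique solution, with the bound for $w$ and $w'$. The bound for $\delta w''=\delta(J(Aw+f))'$ follows from \eqref{J}.
\end{proof}

\subsection{Construction of the profile}
A solution of \eqref{E} with $|\theta|+|\theta'|+\delta|\theta''|\le R$ will be called a \emph{front of size $R$}.

\begin{proposition}\label{front}
Let $R\ge2$ and let $\eta$ be small depending on $R$ and $\alpha$. Then \eqref{E} has a front of size $R$, unique up to a shift. It takes values in $(0,1)$, and with $\rho=\theta(1-\theta)$,
\begin{equation}\label{ptw}
|\theta'-2\rho|\le C\eta\rho,\qquad|\theta^{(k)}|\le C_k\rho\quad(k\ge1).
\end{equation}
If $\theta(0)$ lies in a fixed compact subset of $(0,1)$, then
\begin{equation}\label{tail}
|\theta-\mathbf 1_{z>0}|\le Ce^{-\alpha|z|},\qquad|\theta^{(k)}|\le C_ke^{-\alpha|z|}\quad(k\ge1).
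\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1}. \emph{Existence.} The function $\theta_0=(1+e^{-2z})^{-1}$ solves $\theta_0'=2\theta_0(1-\theta_0)$. For $\theta=\theta_0+w$, equation \eqref{E} reads
$$
Qw'+2(\tanh z)w=(1-Q)\theta_0'-2w^2+\vep g(\theta,\theta',\delta\theta'') .
$$
For $\|w\|_X\le1$, the right side has $|\cdot|_*$-norm at most $C(\eta+\|w\|_X^2)$, by \eqref{g}. On the ball $\|w\|_X\le C_0\eta$ its Lipschitz constant is at most $C(1+C_0)\eta$. Take $C_0$ large and then $\eta$ small. Lemma \ref{lin}, with $w(0)=0$, makes the problem a contraction on this ball. The fixed point is a front of size $2$. It is smooth because it solves a regular ODE.

\smallskip\noindent
\underline{Step 2}. \emph{Monotonicity.} Let $\theta$ be any front of size $R$, and let $h=2\rho+\vep g$, so that $\theta'=Jh$. Fix $z_0$ and take $m=e^{\beta|z-z_0|}$. By \eqref{J} and \eqref{g},
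$$
|\theta'|_m+\delta|\theta''|_m\le C|\rho|_m+C\vep\big(|\theta'|_m+\delta|\theta''|_m\big).
$$
The last term can be absorbed. Since $\rho'=(1-2\theta)\theta'$, we obtain
\begin{equation}\label{env}
|\rho'|_m+|\theta'|_m+\delta|\theta''|_m\le C_*|\rho|_m ,
\end{equation}
where $C_*$ does not depend on $z_0$ or $\beta$, provided $\beta\eta\le\frac14$. Choose $\beta=C_*+1$.

The function $|\rho|/m$ attains a positive maximum. If it did so at a point other than $z_0$, then $|\rho'|=\beta|\rho|$ at that point, contradicting \eqref{env}. Hence $|\rho|_m=|\rho(z_0)|>0$. As $z_0$ is arbitrary, $\rho$ never vanishes, so $0<\theta<1$. Moreover,
\begin{equation}\label{harn}
\rho(z+t)\le e^{\beta|t|}\rho(z),\qquad|\rho'|+|\theta'|+\delta|\theta''|\le C_*\rho .
\end{equation}
Thus $\rho$ is itself an admissible weight in \eqref{J}. The identity $\theta'-2\rho=2(J-1)\rho+\vep Jg$ now gives the first bound in \eqref{ptw}.

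\smallskip\noindent
\underline{Step 3}. \emph{Higher derivatives.} Let $M_k=|\theta^{(k)}|_\rho+\delta|\theta^{(k+1)}|_\rho$ for $k\ge1$, so that $M_1\le C_*$. For fixed $\vep$ and $\delta$, equation \eqref{E} expresses each derivative of $\theta$ as a smooth function of $(\theta,\theta',\theta'')$ which vanishes at $(0,0,0)$ and $(1,0,0)$. So each $M_k$ is finite, by \eqref{harn}.

By the chain rule, $h^{(k)}$ is $\vep(g_p\theta^{(k+1)}+g_r\delta\theta^{(k+2)})$ plus terms whose $|\cdot|_\rho$-norm is controlled by $M_1,\dots,M_k$. Applying \eqref{J} to $\theta^{(k+1)}=Jh^{(k)}$, we get
$$M_{k+1}\le C\vep M_{k+1}+C_k(M_1,\dots,M_k),$$
with $C$ independent of $k$. Induction completes the proof of \eqref{ptw}. For small $\eta$ we have $(\log\frac\theta{1-\theta})'=\theta'/\rho\ge\alpha$, and \eqref{tail} follows.

\smallskip\noindent
\underline{Step 4}. \emph{Uniqueness.} Let $\theta,\vartheta$ be fronts of size $R$, shifted so that $\theta(0)=\vartheta(0)=\frac12$. By \eqref{tail}, $w=\theta-\vartheta$ belongs to $X$, and $A=2(1-\theta-\vartheta)$ satisfies the hypotheses of Lemma \ref{lin}. Subtracting the two equations gives $|Qw'-Aw|_*\le C\vep\|w\|_X$. Hence $\|w\|_X\le C\vep\|w\|_X$, and $w=0$.
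\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1}.}
We first solve \eqref{ODE} for small $\eta$. Take the front of case (i) with $\theta(0)=\frac12$. Put $\phi=\phi_+\theta$, define $n$ by \eqref{nN}, and put $u=s(1-1/n)$. Reversing the reduction shows that this solves \eqref{ODE}. By \eqref{ptw}, $\theta'>0$ and $|\theta'''|\le C\theta'$, so
\begin{equation}\label{np}
n'=e^\phi\phi'-\vep\delta\phi'''=(1+O(\vep))\phi'<0,\qquad u'=sn'/n^2 .
\end{equation}
By \eqref{nN} and \eqref{tail}, for $\pm z\ge0$,
\begin{equation}\label{zdecay}
|\pa_z^k[n-n_\pm,u-u_\pm,\phi-\phi_\pm]|\le C_k\vep e^{-\alpha|z|}.
\end{equation}
Lemma \ref{apriori} in the Appendix shows that every solution of \eqref{ODE} comes from a front of a fixed size $R_0$. So the solution is unique up to a shift.

Now let $\mu$ and $\lambda$ be fixed. A Galilean transformation and the scaling
$$[n,\phi,\mu,\lambda^2]\mapsto[n/n_-,\ \phi-\log n_-,\ \mu/n_-,\ \lambda^2/n_-]$$
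reduce the left state to $[1,0,0]$. Put
$$\vep=c-s=c(1-\sqrt{n_+}),\qquad z=\vep\xi/\mu,\qquad\delta=\vep\lambda^2/\mu^2 .$$
The profile equations become \eqref{ODE}. Here $\vep$ is comparable to $1-n_+$, and $\eta\to0$ as $n_+\to1$. Finally, \eqref{np} and \eqref{zdecay} become \eqref{mono} and \eqref{decay}. \qed

\section{KdV-Burgers approximation to shock profiles}\label{sec3}

\noindent\emph{Proof of Theorem \ref{thm2}.}
We have just seen that \eqref{ODE} has a solution, unique up to a shift, with $n'<0$. Since $n_+<1+\vep f_*<1$ for small $\vep$, exactly one shift gives $n(0)=1+\vep f_*$. Let $\theta$ be the corresponding front. By \eqref{nN} and $u=s(1-1/n)$,
\begin{equation}\label{B}
\frac{n-1}{\vep\ell_n}=\theta+\vep B_1(\theta,\delta\theta''),\qquad
\frac{u}{\vep c\ell_u}=\theta+\vep B_2(\theta,\delta\theta''),\qquad\frac\phi{\vep\ell_\phi}=\theta .
\end{equation}
The functions $B_j$ are smooth, uniformly for small $\vep$, and vanish at $(0,0)$ and $(1,0)$. For $\ell\in\{\ell_0,\ell_n,\ell_u,\ell_\phi\}$, the function $\vartheta_\ell=f_\ell/\ell$ is the front of case (ii). At $z=0$ all five fronts equal $f_*/\ell_0+O(\vep)$, so \eqref{tail} applies to them.

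Write $O_*$ for any function whose $k$th derivative is bounded by $C_ke^{-\alpha|z|}$ for every $k\ge0$. By \eqref{g} and \eqref{tail}, the terms $B_j$, $g$ and $\delta\theta'''$ are $O_*$. Hence each of the five fronts satisfies
$$Q_0\vartheta'=2\vartheta(1-\vartheta)+\vep O_* .$$
The difference $w=\vartheta-\hat\vartheta\in X$ of any two of them therefore solves
$$
Q_0w'-Aw=\vep O_*,\qquad w(0)=O(\vep),\qquad A=2(1-\vartheta-\hat\vartheta).
$$
Lemma \ref{lin} gives $|w|_*\le C\vep$. Differentiating $w'=Q_0^{-1}(Aw+\vep O_*)$ and using \eqref{J}, we find
$$|w^{(k+1)}|_*\le C_k\Big(\vep+\sum_{j\le k}|w^{(j)}|_*\Big).$$
By induction, $w=\vep O_*$. Now \eqref{B} yields
$$
n_R=\frac{n-1-\vep f_{\ell_n}}{\vep^2}=\ell_n\Big(\frac{\theta-\vartheta_{\ell_n}}\vep+B_1\Big)=O_*,\qquad n_R(0)=0,
$$
and in the same way $u_R=O_*$ and $\phi_R=O_*$. Finally,
$$\frac{f_\ell-f_{\ell_0}}\vep=\frac{\ell-\ell_0}\vep\,\vartheta_\ell+\ell_0\,\frac{\vartheta_\ell-\vartheta_{\ell_0}}\vep$$
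is bounded together with all its derivatives. This proves \eqref{rem}. \qed

\section{Dynamical stability of shock profiles}\label{sec4}

In this section $T>0$ and $\vep=v_+-v_-$. Constants depend only on $T,\mu,\lambda,v_-$. We work in the variables $(t,x)$, so that $\bar v_t=-s\bar v_x$.

\subsection{Reformulation}
Set
$$K=(1-\lambda^2v_-^{-1}\pa_x^2)^{-1},\qquad M=T+K,\qquad\nu=\mu/v_- .$$
On every $H^k$ the operator $M$ is symmetric and $T\le M\le T+1$. The Poisson equation puts the momentum equation in the form $u_t=\Sigma_x$, where
\begin{equation}\label{Sig}
\Sigma=\frac{\mu u_x}v-\frac Tv-e^\phi+\frac{\lambda^2\phi_x^2}{2v^2}.
\end{equation}
Let $\bar\Sigma$ be the same expression for the profile.

\begin{lemma}\label{pois}
Let $\vep+\varrho$ be small and $\|\tv\|_1\le\varrho$. The Poisson equation has a unique solution with $\tp\in H^2$, and
\begin{gather}
\tp=-v_-^{-1}K\tv+S(\tv),\label{S}\\
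\Sigma-\bar\Sigma=v_-^{-2}M\tv+\nu\tu_x+G,\qquad G=\mu\Big(\frac1v-\frac1{v_-}\Big)\tu_x+G_0(\tv).\label{G}
\end{gather}
The maps $S:H^1\to H^2$ and $G_0:H^1\to H^1$ vanish at $0$ and have Lipschitz constants at most $C(\vep+\varrho)$ on this ball. Moreover,
\begin{equation}\label{phit}
\|\tp\|_2\le C\|\tv\|_1,\qquad\|\tp_t\|_2\le C(\|\tv\|_1+\|\tv_t\|_1).
\end{equation}
\end{lemma}

\begin{proof}
Regard $q=[\bar v,\bar\phi,\bar u_x]$ as a free parameter in $W^{1,\infty}\times W^{2,\infty}\times W^{1,\infty}$. By \eqref{prof}, the actual profile is within $C\vep$ of $q_-=[v_-,\phi_-,0]$, and $q_t$ is bounded in this space. Let $\Pi(v,\phi)=-\lambda^2(\phi_x/v)_x+ve^\phi$. The expression
$$\Pi(\bar v+\tv,\bar\phi+\tp)-\Pi(\bar v,\bar\phi)$$
is a smooth $L^2$-valued function of $q$ and $[\tv,\tp]\in H^1\times H^2$ near $(q_-,0,0)$. It vanishes when $\tv=\tp=0$. Since $v_-e^{\phi_-}=1$, its linearization at $(q_-,0,0)$ is $v_-^{-1}\tv+K^{-1}\tp$. The implicit function theorem gives a smooth solution map $\tp=\mathcal S(q,\tv)$ with
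$$\mathcal S(q,0)=0,\qquad D_{\tv}\mathcal S(q_-,0)=-v_-^{-1}K .$$
Consequently $D_{\tv}\mathcal S+v_-^{-1}K=O(\vep+\varrho)$ and $D_q\mathcal S=O(\|\tv\|_1)$. This proves the claims about $S$, and also \eqref{phit}. There is no other solution in $H^2$: test the difference of the equations with the difference of the solutions, and use that $e^\phi$ is increasing.

By \eqref{Sig}, the function $G_0$ defined by \eqref{G} is a smooth $H^1$-valued function of $(q,\tv)$ which vanishes for $\tv=0$. Its derivative in $\tv$ at $(q_-,0)$ is $v_-^{-2}(T+K-M)=0$. The Lipschitz bound follows as before.
\end{proof}

The problem for the anti-derivatives is now
\begin{equation}\label{sys}
\Phi_t=\Psi_x,\qquad\Psi_t=\Sigma-\bar\Sigma=v_-^{-2}M\Phi_x+\nu\Psi_{xx}+G .
\end{equation}
For a time interval $I$ of length at most $1$, let $Y(I)$ be the space of pairs $[\Phi,\Psi]\in C(I;H^2)$ with $\Psi\in L^2(I;H^3)$. Solutions in $Y(I)$ have $\Phi_t\in L^2(I;H^2)$ and $\Psi_t\in L^2(I;H^1)$, which justifies the energy identities below.

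\subsection{A priori estimates}
Put
$$D=\|\Phi_x\|_1^2+\|\Psi_x\|_2^2,\qquad\Gamma=\int s\bar v\bar v_x\Psi^2\,\dd x .$$

\begin{proposition}\label{energy}
There is a functional $E$, equivalent to $\|[\Phi,\Psi]\|_2^2$, with the following property. If $[\Phi,\Psi]\in Y(I)$ solves \eqref{sys} and $\omega=\vep+\sup_I\|[\Phi,\Psi]\|_2$ is small enough, then
\begin{equation}\label{main}
E'+C^{-1}(D+\Gamma)\le0\quad\text{on }I.
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1}. \emph{Zero order.} Test the two equations in \eqref{sys} with $M\Phi$ and $\bar v^2\Psi$. With $I_0=\frac12(M\Phi,\Phi)_0+\frac12\|\bar v\Psi\|_0^2$, this gives
\begin{equation}\label{I0}
I_0'+\Gamma=\big(\bar v^2(\Sigma-\bar\Sigma)-M\tv,\Psi\big)_0 .
\end{equation}
Let $w=|\tv|+|\tv_x|+|\tu|+|\tu_x|+|\tp_x|$, so that $\|w\|_0^2\le CD$. Write $f\approx h$ if $|f-h|\le C(\bar v_x+w)w$ pointwise. Eliminating $e^\phi$ from \eqref{Sig} by the Poisson equation, we have
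$$
\Sigma=\frac{\mu u_x}v-\frac{T+1}v-\lambda^2\Big(\frac{\phi_x}{v^2}\Big)_x+\lambda^2\Big(\frac{\phi_x^2}{2v^2}-\frac{v_x\phi_x}{v^3}\Big).
$$
The last bracket is quadratic in derivatives, so by \eqref{prof} its perturbation is $\approx0$. Moving a power of $\bar v$ through $\pa_x$ in the first or third term also produces an error $\approx0$. Hence
$$
\bar v^2(\Sigma-\bar\Sigma)\approx(\mu\bar v\tu)_x+(T+1)\tv-\lambda^2\Big(\frac{\bar v^2}{v^2}\phi_x-\bar\phi_x\Big)_x .
$$
On the other hand, $M\tv=(T+1)\tv+\lambda^2v_-^{-1}(K\tv)_{xx}$ by the definition of $K$. Subtracting and using \eqref{S}, we obtain
$$
\bar v^2(\Sigma-\bar\Sigma)-M\tv\approx(\mu\bar v\Psi_x-\lambda^2Z)_x,\qquad Z=S(\tv)_x+\Big(\frac{\bar v^2}{v^2}-1\Big)\phi_x .
$$
By Lemma \ref{pois}, $\|\phi_x\|_{L^\infty}\le C\omega$ and $\|Z\|_0\le C\omega D^{1/2}$. Also $\bar v_x+|\Psi|\le C\omega$, so
$$C\int(\bar v_x+w)w|\Psi|\,\dd x\le\tfrac12\Gamma+C\omega D .$$
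One integration by parts in \eqref{I0} now yields
\begin{equation}\label{e0}
I_0'+\tfrac12\Gamma+\mu\int\bar v\Psi_x^2\,\dd x\le C\omega D .
\end{equation}

\smallskip\noindent
\underline{Step 2}. \emph{Derivatives.} Take the $H^1$ inner product of the second equation of \eqref{sys} with $-\Psi_{xx}$, and then with $-\Phi_x$. Using $\Phi_t=\Psi_x$, we get
\begin{align}
I_1'+\nu\|\Psi_{xx}\|_1^2&=-(G,\Psi_{xx})_1,\label{e1}\\
I_2'+v_-^{-2}(M\Phi_x,\Phi_x)_1&=\|\Psi_x\|_1^2-(G,\Phi_x)_1,\label{e2}
\end{align}
where
$$
I_1=\tfrac12v_-^{-2}(M\Phi_x,\Phi_x)_1+\tfrac12\|\Psi_x\|_1^2,\qquad I_2=\tfrac\nu2\|\Phi_x\|_1^2-(\Psi,\Phi_x)_1 .
$$
Since $H^1$ is an algebra, \eqref{G} gives $\|G\|_1\le C\omega D^{1/2}$.

Let $E=I_0+I_1+\kappa I_2$ with a small fixed $\kappa>0$. Because $M\ge T>0$, the functional $E$ is equivalent to $\|[\Phi,\Psi]\|_2^2$. Add \eqref{e0}, \eqref{e1} and $\kappa$ times \eqref{e2}. The term $\kappa\|\Psi_x\|_1^2$ is absorbed by the viscous terms, and we obtain $E'+C^{-1}(D+\Gamma)\le C\omega D$. For small $\omega$ this is \eqref{main}.
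\end{proof}

\subsection{Global existence and large time behavior}\ \par
\noindent\emph{Proof of Theorem \ref{thm3}.}
For a given $G\in L^2(I;H^1)$, the linear system \eqref{sys} has constant coefficients and is solved by the Fourier transform. The identity
$$
\frac12\frac{\dd}{\dd t}\Big\{v_-^{-2}(M\Phi,\Phi)_2+\|\Psi\|_2^2\Big\}+\nu\|\Psi_x\|_2^2=(G,\Psi)_2\le C\|G\|_1\|\Psi\|_3
$$
bounds the solution in $Y(I)$ by the $H^2$ norm of the data and the $L^2(I;H^1)$ norm of $G$. By Lemma \ref{pois}, the nonlinear term $G$ maps the ball of radius $\varrho$ in $Y(I)$ to $L^2(I;H^1)$ with Lipschitz constant $C(\vep+\varrho)$. So, for small $\vep$ and small data, the contraction principle gives a solution on $I$ whose $Y(I)$ norm is at most $C$ times the $H^2$ norm of the data. It is unique in a small ball of fixed radius.

Initially $E\le CE_0$. Proposition \ref{energy} applies on $[0,1]$ and shows that $E$ does not increase there. We may therefore repeat the construction on $[1,2]$, $[2,3]$, and so on. The resulting global solution satisfies
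$$\|[\Phi,\Psi](t)\|_2^2+\int_0^t(D+\Gamma)\,\dd\tau\le CE_0 .$$
Since $\tv_t=\Psi_{xx}$, estimate \eqref{phit} gives $\CE\le C\|[\Phi,\Psi]\|_2^2$ and $\CD\le C(D+\Gamma)$. This proves the first part of \eqref{stab}.

For uniqueness, take any solution in the class of the theorem. Its anti-derivatives are
$$\Phi(0)+\int_0^t\tu\,\dd\tau,\qquad\Psi(0)+\int_0^t(\Sigma-\bar\Sigma)\,\dd\tau,$$
so they belong to $Y(I)$ for each $I$. If the solution agrees with ours at time $t_0$, then it lies in the ball of uniqueness on a short interval $[t_0,t_0+\tau]$. Hence the two solutions agree for all time.

Finally, let $e(t)=\|[\tv,\tu,\tp]\|_0^2$. By \eqref{sys} and \eqref{phit}, $e+|e'|\le CD$. Thus $e$ and $e'$ are integrable on $(0,\infty)$, and $e(t)\to0$. Sobolev's inequality gives $\|[\tv,\tu,\tp]\|_{L^\infty}\le C(e\,\CE)^{1/4}\to0$. \qed

\section{Appendix}

We prove the bound that was used for uniqueness in Theorems \ref{thm1} and \ref{thm2}. It rests on the classical fact that entropy increases through a viscous profile, cf.~\cite{Gil}.

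\begin{lemma}\label{apriori}
There is $R_0\ge2$, depending only on $T$, such that for small $\eta$ and every solution of \eqref{ODE}, the function $\theta=\phi/\phi_+$ is a front of size $R_0$.
\end{lemma}

\begin{proof}
Put $v=1/n$, $v_-=1$, $v_+=c^2/s^2$ and
$$W(v)=(c^2+s^2)v-\tfrac12s^2v^2-c^2\log v,\qquad W'(v)=\frac{s^2(v-1)(v_+-v)}v .$$
Equation \eqref{mom} takes the two forms
\begin{equation}\label{veq}
\vep sv'=c^2+s^2-s^2v-\frac Tv-e^\phi+\tfrac12\vep\delta\phi'^2=W'(v)-\vep\delta\big(\phi''-\tfrac12\phi'^2\big).
\end{equation}
By the first form and the Poisson equation, the function
$$H=(c^2+s^2)v-\tfrac12s^2v^2-T\log v+\phi-ve^\phi+\tfrac12\vep\delta v\phi'^2$$
satisfies $H'=\vep sv'^2$. Its limits are $W(v_\pm)-1$, which differ by $O(\vep^3)$. Hence $H\le C$ and $\|v'\|_0\le C\vep$.

At a positive maximum of $\phi$ we have $ve^\phi\le1$ and $v<1$, so $H\ge\phi-1-\frac12s^2$ there. Thus $\phi\le C$. The Poisson equation also shows that $(v-e^{-\phi})\phi''\ge0$. Integrating by parts, first on bounded intervals, we get
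$$\int e^{-\phi}\phi'^2\,\dd z\le\int|v'\phi'|\,\dd z,\qquad\text{and so}\qquad\|\phi'\|_0\le C\|v'\|_0\le C\vep .$$

Now average the second form of \eqref{veq} against a translate of a fixed nonnegative bump function, and integrate the term $\phi''$ by parts. This shows that every unit interval contains a point where $|W'(v)|\le C\vep^2$. At such a point $|v-1|\le C\vep$. Since $\|v'\|_0\le C\vep$, the same bound holds on all of $\R$. By the maximum principle, $\inf n\le e^\phi\le\sup n$. Therefore $N$, $\theta$ and $\vep\delta\theta''=(e^\phi-n)/\phi_+$ are uniformly bounded. So is $\vep\delta\theta'^2$, because $\|\theta'\|_{L^\infty}^2\le C\|\theta\|_{L^\infty}\|\theta''\|_{L^\infty}$.

Formula \eqref{F} now gives $|F|\le C+C\vep|\theta'|$. The function $\theta'$ is bounded, since it vanishes at infinity, so $\theta'=JF$. By \eqref{J} with $m=1$,
$$\|\theta'\|_{L^\infty}+\delta\|\theta''\|_{L^\infty}\le C+C\vep\|\theta'\|_{L^\infty}.$$
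Absorbing the last term completes the proof.
\end{proof}

\end{document}
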